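# Algebraic cycles on real K3 surfaces by small deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangolte determined the values taken by $h^1_{\rm alg}(X(\mathbb R))$ when a real K3 surface $X$ is deformed, and the dimensions of the corresponding loci of periods. We give a short proof of his theorems, with and without polarization. The global theory of real periods and the structure theory of the K3 lattice with involution are replaced by the local Torelli theorem and the density in $\mathbb R$ of the fractions with odd denominator. The proof also shows that arbitrarily small deformations suffice.

**Résumé.** Nous démontrons brièvement les théorèmes de Mangolte sur les cycles algébriques des surfaces K3 réelles, à partir du théorème de Torelli local et de la densité des fractions de dénominateur impair. Des déformations arbitrairement petites suffisent.

*Mathematics Subject Classification.* 14C25, 14J28, 14P25.

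## 1. Introduction

An arbitrarily small deformation of a complex K3 surface can give it any Picard number between $0$ and $20$. The purpose of this note is to show that the curves on the real part of a real K3 surface can be prescribed by an equally local argument.

A *real K3 surface* is a complex K3 surface $X$ with an antiholomorphic involution $\sigma$. As in [Ma], its fixed locus $X(\mathbb R)$ is assumed nonempty. The cohomology of $X(\mathbb R)$ is always taken with coefficients in $\mathbb Z/2$.

An invariant irreducible curve $C\subset X$ has a class $\eta(C)\in H^1(X(\mathbb R))$, dual to the fundamental class of $C(\mathbb R)$, and zero if $C(\mathbb R)$ is finite, cf. [BoHa]. These classes generate a subgroup $H^1_{\rm an}(X(\mathbb R))$, written $H^1_{\rm alg}(X(\mathbb R))$ when $X$ is projective. The dimensions of these groups are denoted by $h^1$, $h^1_{\rm an}$ and $h^1_{\rm alg}$. One calls $X$ an *$(M-a)$-surface* if the total Betti number of $X(\mathbb R)$ is $24-2a$, and an *$M$-surface* if $a=0$.

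Mangolte proved that, if $X$ is not an $M$-surface, every subgroup of $H^1(X(\mathbb R))$ becomes $H^1_{\rm an}$ on some real deformation of $X$. For an $M$-surface he obtained every dimension less than $h^1$ [Ma, 4.4, 4.6]. He then proved the polarized analogues [Ma, 5.4, 5.6], and computed the dimensions of the loci $h^1_{\rm an}\ge k$ and $h^1_{\rm alg}\ge k$ [Ma, 4.11, 5.8]. These results are all contained in Theorems 4.1 and 5.1 below and their corollaries.

The proof in [Ma], the only earlier one we know, first constructs a sublattice of $H^2(X,\mathbb Z)$ with suitable reduction modulo $2$ and suitable signature. This uses the Nikulin–Silhol decompositions of the anti-invariant lattice, two lemmas on modifying sublattices, and a discussion of cases that must be extended when a polarization is given. The Nikulin–Silhol description of the real period space, cf. [Si], then supplies a surface whose period is orthogonal to the sublattice.

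We keep Mangolte's translation of the problem into a question modulo $2$, but we perturb the period of the given surface. There is then no signature to arrange, and the local Torelli theorem supplies the surface. A single lemma of linear algebra, Lemma 4.3, gives the perturbation explicitly in all cases, maximal or not, polarized or not.

The idea of making a congruence class algebraic on a nearby fibre is not new. It comes from Green's density criterion [CHM, §5] and its use by Voisin [Vo]. It appears explicitly in Benoist [Be2], and the real form of the criterion is due to Benoist and Wittenberg [BW2, §7.2], [Be1, §1]. Those arguments produce one class at a time. Lemma 4.3, an elementary case of weak approximation, prescribes exactly the reduction of the whole real Picard lattice.

Sections 2 and 3 contain standard preliminaries. We include their proofs, so that no result of [Ma] is assumed. The new argument is in Section 4, and Section 5 applies it to polarized surfaces.

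## 2. Topology of the real part

For the basic properties of K3 surfaces, see [BPV] or [Hu]. In particular, $X$ is simply connected and Kähler, and $L=H^2(X,\mathbb Z)$ is a unimodular lattice of rank $22$. We also write $\sigma$ for the induced isometry of $L$, and put
$$L_\pm=\{v\in L:\sigma v=\pm v\},\qquad n=\operatorname{rk}L_-,\qquad V=L_-/2L_- .$$
The lattices $L_+$ and $L_-$ are orthogonal and nondegenerate.

The next statement is the one quoted in [Ma, 2.4, 2.5] from Mangolte's thesis. We prove it using equivariant cohomology, in the manner of [Kr] and [BW1].

**(2.1) Proposition.** *There is a surjection $\varphi\colon L_-\to H^1(X(\mathbb R))$ with kernel $(1-\sigma)L$, natural under equivariant diffeomorphisms, such that $\varphi([C])=\eta(C)$ for every invariant irreducible curve $C$.*

*Proof.* Let $G=\{1,\sigma\}$ and $F=X(\mathbb R)$. Write $H_G^*$ for equivariant cohomology with coefficients in the sign module $\mathbb Z(1)$. The groups $H^q(G,\mathbb Z(1))$ are $0,\mathbb Z/2,0$ for $q=0,1,2$, so $H^2_G(F)=H^1(F,\mathbb Z/2)$. Since $H^1(X,\mathbb Z)=0$ and $G$ has a fixed point, the Hochschild–Serre spectral sequence gives $H^2_G(X)=L_-$. Define $\varphi$ as restriction to $F$. It fits in an exact sequence
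$$H^2_G(X,F)\longrightarrow L_-\xrightarrow{\ \varphi\ }H^1(F,\mathbb Z/2)\longrightarrow H^3_G(X,F).$$

Let $p\colon X\to S=X/G$ be the quotient, and let $\mathcal A\subset p_*\mathbb Z$ be the sheaf of anti-invariant sections. As $G$ acts freely outside $F$, we have $H^i_G(X,F)=H^i(S,\mathcal A)$. There is an exact sequence
$$0\longrightarrow\mathbb Z\longrightarrow p_*\mathbb Z\xrightarrow{\,1-\sigma\,}\mathcal A\longrightarrow0 .$$
The space $S$ is a closed oriented $4$-manifold. It is simply connected, because loops based at a branch point lift to loops. By duality $H^3(S,\mathbb Z)=H^3(X,\mathbb Z)=0$, and $p^*$ is injective on $H^4$ because $p$ has degree $2$. Hence $L\to H^2(S,\mathcal A)$ is onto and $H^3(S,\mathcal A)=0$. Thus $\varphi$ is onto, with kernel $(1-\sigma)L$.

Finally, a line bundle with an antilinear involution over $\sigma$ has a Chern class in $H^2_G(X)$ lifting $c_1$. Its restriction to $F$ is the first Stiefel–Whitney class of the real line bundle of fixed vectors [Ka, Théorème 4]. For $\mathcal O(C)$ this is $\eta(C)$, since the canonical section changes sign exactly across the arcs of $C(\mathbb R)$. ∎

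We also denote by $\varphi$ the induced surjection $V\to H^1(X(\mathbb R))$. The Lefschetz fixed point formula gives $\chi(X(\mathbb R))=24-2n$. Subtracting this from the total Betti number $24-2a$, we obtain
$$n=h^1(X(\mathbb R))+a. \tag{2.2}$$
So the kernel of $\varphi$ on $V$ has dimension $a$.

## 3. Curves and the local period map

Choose a generator $\omega$ of $H^{2,0}(X)$ with $\sigma\bar\omega=\omega$. After scaling by a real number,
$$\omega=x+iy,\qquad x\in L_+\otimes\mathbb R,\quad y\in L_-\otimes\mathbb R,\quad x^2=y^2=1 .$$
Such pairs $(x,y)$, taken up to a common sign, form a real analytic manifold $D(\sigma)$ of dimension $20$. The pair attached to $X$ is its *period*. For any $y\in L_-\otimes\mathbb R$, put
$$N(y)=\{v\in L_-: v\cdot y=0\}.$$
If $(x,y)$ is the period of $X$, then $N(y)=L_-\cap H^{1,1}(X)$. This group has rank at most $n-1$.

If $\kappa_0$ is a Kähler class, so is $\kappa=\kappa_0-\sigma\kappa_0$. It satisfies
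$$\kappa\in L_-\otimes\mathbb R,\qquad \kappa\cdot y=0,\qquad \kappa^2>0. \tag{3.1}$$
In particular $n\ge2$.

**(3.2) Proposition.** *The group $H^1_{\rm an}(X(\mathbb R))$ is generated by the $\varphi(v)$ with $v\in N(y)$ and $v^2\ge-2$. If $N(y)$ contains a class of positive square, then $X$ is projective and*
$$H^1_{\rm alg}(X(\mathbb R))=\varphi(N(y)).$$

*Proof.* The class of an invariant irreducible curve lies in $N(y)$, and has square at least $-2$ by adjunction.

Conversely, let $v\in N(y)$ with $v^2\ge-2$. By the Lefschetz $(1,1)$ theorem and Riemann–Roch, one of $\pm v$ is the class of a line bundle $E$ with a nonzero section. Since $c_1$ is injective and $\sigma v=-v$, the involution $\sigma$ has an antiholomorphic lift to $E$, antilinear on the fibres. The square of this lift is a constant, which is positive as one sees over a real point. After rescaling, the lift is an involution, so it fixes a nonzero section. The divisor of that section is a sum of invariant irreducible curves and of pairs $C+\sigma(C)$. The class of such a pair lies in $(1-\sigma)L$, so $\varphi(v)\in H^1_{\rm an}(X(\mathbb R))$.

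Suppose that $l\in N(y)$ and $l^2>0$. A compact complex surface with a line bundle of positive square is projective [BPV, chap. IV], and then $\sigma$ and all curves are algebraic. For any $v\in N(y)$ and large $m$, the class $v+2ml$ has positive square and the same image under $\varphi$ as $v$. ∎

By (2.2), it follows that an $M$-surface satisfies $h^1_{\rm an}\le n-1<h^1$.

*(3.3) Remark.* On a nonprojective K3 surface, a line bundle need not come from a divisor. This distinction is not made in [Ma, §2], and it accounts for the condition $v^2\ge-2$. We keep the definition of $H^1_{\rm an}$ by curves. The proofs below also apply if one defines it by line bundles, that is, as $\varphi(N(y))$.

A *real family* is a proper holomorphic submersion $\mathcal X\to B$ of complex manifolds with compatible antiholomorphic involutions. Two fibres $X$ and $Y$ over the same component of $B(\mathbb R)$ are *real deformations* of one another. By the equivariant Ehresmann theorem, a path in $B(\mathbb R)$ gives an equivariant diffeomorphism $X\to Y$. We use it to identify $L$ with $H^2(Y,\mathbb Z)$. It also gives an isometry
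$$u\colon H^1(X(\mathbb R))\longrightarrow H^1(Y(\mathbb R))$$
compatible with $\varphi$. The deformation *preserves* a class $l$ if $l$ stays of type $(1,1)$ in the family.

**(3.4) Proposition.** *Every $(x',y')\in D(\sigma)$ close enough to $(x,y)$ is the period of a real deformation of $X$. If a given nonzero class $l\in N(y)$ is orthogonal to $y'$, the deformation can be chosen to preserve $l$.*

*Proof.* The local Torelli theorem says that $X$ has a universal deformation $\mathcal X\to(B,0)$, and that the period map identifies $B$ with a neighbourhood of $[\omega]$ in the quadric $\{z^2=0\}\subset\mathbb P(L\otimes\mathbb C)$, cf. [Hu, chap. 6, §2].

Through $\sigma$, the conjugate family is another universal deformation of $X$. So $\sigma$ extends antiholomorphically to the germ of $\mathcal X\to B$. The extension is unique, since $X$ has no nonzero holomorphic vector field, and is therefore an involution. It acts on $B$ by $[z]\mapsto[\sigma\bar z]$, which fixes $[x'+iy']$.

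For the last assertion, restrict the family to the invariant hypersurface $B\cap l^\perp$. This is smooth near $[\omega]$ because $l\notin\mathbb C\omega$. ∎

By *arbitrarily small* deformations we mean those given by this proposition, with $(x',y')$ arbitrarily close to $(x,y)$.

## 4. Analytic cycles on Kähler K3 surfaces

**(4.1) Theorem.** *Let $X$ be a real K3 surface and $K$ a subgroup of $H^1(X(\mathbb R))$, assumed proper if $X$ is an $M$-surface. There are arbitrarily small real deformations $Y$ of $X$ such that*
$$H^1_{\rm an}(Y(\mathbb R))=u(K).$$
*They can be chosen projective, unless $X$ is an $M$-surface and $K=0$.*

**(4.2) Corollary.** *The values of $h^1_{\rm an}$ on the real deformations of $X$ are the integers $k$ with $0\le k\le h^1(X(\mathbb R))$, the top value being omitted exactly when $X$ is an $M$-surface.*

Let $\mathbb Z_{(2)}$ be the ring of fractions with odd denominator. Reduction modulo $2$ extends to a map $L_-\otimes\mathbb Z_{(2)}\to V$. Every element of $L_-\otimes\mathbb Z_{(2)}$ has an odd multiple in $L_-$, with the same reduction. The proof rests on the fact that $2\mathbb Z_{(2)}$ is dense in $\mathbb R$.

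**(4.3) Lemma.** *Let $W$ be a proper subspace of $V$. The vectors $y$ for which $N(y)$ has image $W$ in $V$ are dense in $L_-\otimes\mathbb R$. If $l\in L_-$ reduces to a nonzero element of $W$, those orthogonal to $l$ are dense in the hyperplane $l^\perp\subset L_-\otimes\mathbb R$.*

*Proof.* Let $d=\dim W<n$. Choose $e_1,\dots,e_n\in L_-$ reducing to a basis of $V$ whose first $d$ members span $W$. In the second case take $e_1=l$. The $e_i$ form a basis of $L_-\otimes\mathbb Z_{(2)}$, and the numbers $y_i=y\cdot e_i$ are linear coordinates on $L_-\otimes\mathbb R$. Impose the following conditions:

1. $y_{d+1},\dots,y_n$ are linearly independent over $\mathbb Q$;
2. $y_i=2q_iy_n$ with $q_i\in\mathbb Z_{(2)}$, for $1\le i\le d$.

They define a dense set, since one can perturb first the last $n-d$ coordinates and then the others. With $q_1=0$, they define a dense subset of $l^\perp=\{y_1=0\}$. For such a vector $y$,
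$$y\cdot\sum_i m_ie_i=\sum_{d<i<n}m_iy_i+\Big(m_n+2\sum_{i\le d}q_im_i\Big)y_n .$$
By condition 1, the vectors $e_i-2q_ie_n$ with $i\le d$ are therefore a basis of $N(y)\otimes\mathbb Z_{(2)}$. Their reductions span $W$. ∎

*Proof of Theorem 4.1.* Lifting a basis of $K$ gives a subspace $W\subset V$ with $\varphi(W)=K$. It is proper, by (2.2) and the hypothesis on $K$. If $K=0$ and $a>0$, take instead for $W$ a line in $\ker\varphi$, which is proper since $n\ge2$.

Let $(x,y)$ be the period of $X$. By Proposition 3.4, any $y'$ near $y$, rescaled to have square $1$, gives a small deformation $Y$ with period $(x,y')$. Rescaling does not change $N(y')$.

If $W=0$, Lemma 4.3 gives $y'$ near $y$ with $\varphi(N(y'))=0$. Then $H^1_{\rm an}(Y(\mathbb R))=0$ by Proposition 3.2.

If $W\ne0$, fix a nonzero $w\in W$. The elements of $L_-\otimes\mathbb Z_{(2)}$ that reduce to $w$ are dense in $L_-\otimes\mathbb R$. Choose one, $l$, close to the class $\kappa$ of (3.1). Then $l^2>0$, and the projection $y-\frac{y\cdot l}{l^2}\,l$ of $y$ to $l^\perp$ is close to $y$. Replace $l$ by an odd multiple lying in $L_-$. Lemma 4.3 now gives $y'\in l^\perp$ close to $y$ such that $N(y')$ has image $W$. By Proposition 3.2, $Y$ is projective and $H^1_{\rm alg}(Y(\mathbb R))=u(\varphi(W))=u(K)$. ∎

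Let $\Omega(\sigma)\subset D(\sigma)$ be the set of periods of real K3 surfaces $Y$ marked by an equivariant isometry $H^2(Y,\mathbb Z)\cong L$. It is open by Proposition 3.4. For all these surfaces, Proposition 2.1 identifies $\varphi$ with the projection $L_-\to L_-/(1-\sigma)L$. Thus $h^1$ and $a$ are constant on $\Omega(\sigma)$, and by Proposition 3.2 the number $h^1_{\rm an}$ depends only on the period. Let $\Omega^k(\sigma)$ be the locus where $h^1_{\rm an}\ge k$.

**(4.4) Corollary.** *For $k$ as in Corollary 4.2, the locus $\Omega^k(\sigma)$ is a countable union of real analytic submanifolds of dimension $20-k$. It is dense in $\Omega(\sigma)$.*

*Proof.* By Proposition 3.2, it is the union of the sets
$$\{(x,y)\in\Omega(\sigma): y\cdot v_1=\dots=y\cdot v_k=0\},$$
over all $v_1,\dots,v_k\in L_-$ with $v_i^2\ge-2$ and with independent images under $\varphi$. Such vectors are independent modulo $2$, hence over $\mathbb R$. Every linear subspace meets the quadric $y^2=1$ transversally. So each of these sets is empty or a submanifold of codimension $k$. Their union is dense, and in particular nonempty, by Theorem 4.1. ∎

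## 5. Algebraic cycles on polarized K3 surfaces

Let $X$ have period $(x,y)$, and fix a primitive class $l\in N(y)$ with $l^2>0$. As in [Ma, 5.1], we do not require $l$ to be ample. Put $k_0=0$ if $\varphi(l)=0$, and $k_0=1$ otherwise.

The reduction $\bar l\in V$ is nonzero, so $a=0$ forces $k_0=1$. Hence $a+k_0\ge1$. Call $(X,l)$ *exceptional* if $a+k_0=1$. This means that $X$ is an $M$-surface, or an $(M-1)$-surface with $k_0=0$.

**(5.1) Theorem.** *For a subgroup $K\subset H^1(X(\mathbb R))$, the following are equivalent:*

(i) *$H^1_{\rm alg}(Y(\mathbb R))=u(K)$ for some real deformation $Y$ of $X$ preserving $l$;*

(ii) *$K$ contains $\varphi(l)$, and is a proper subgroup if $(X,l)$ is exceptional.*

*When these conditions hold, the deformation can be taken arbitrarily small.*

**(5.2) Corollary.** *The values of $h^1_{\rm alg}$ on the real deformations of $X$ preserving $l$ are the integers $k$ with $k_0\le k\le h^1(X(\mathbb R))$, the top value being omitted exactly when $(X,l)$ is exceptional.*

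*Proof of Theorem 5.1.* Since $n=h^1+a$ and $a+k_0\ge1$, condition (ii) can be written
$$\varphi(l)\in K\qquad\text{and}\qquad \dim K+1-k_0<n .$$

Assume (ii). Let $W\subset V$ be spanned by $\bar l$ and by lifts of a basis of a complement of $\langle\varphi(l)\rangle$ in $K$. Then $\varphi(W)=K$ and $\dim W=\dim K+1-k_0<n$. Lemma 4.3 gives $y'\in l^\perp$, arbitrarily close to $y$, such that $N(y')$ has image $W$. Propositions 3.4 and 3.2 give (i).

Assume (i), and let $(x',y')$ be the period of $Y$. The image of $N(y')$ in $V$ has dimension less than $n$, contains $\bar l\ne0$, and is mapped onto $K$ by $\varphi$. So $\varphi(l)\in K$, and this image has dimension at least $\dim K+1-k_0$. This gives (ii). ∎

Let $\Omega_l(\sigma)\subset\Omega(\sigma)$ be the hypersurface $y\cdot l=0$, and let $\Omega_l^k(\sigma)$ be the locus in it where $h^1_{\rm alg}\ge k$.

**(5.3) Corollary.** *For $k$ as in Corollary 5.2, the locus $\Omega_l^k(\sigma)$ is a countable union of real analytic submanifolds of dimension $19+k_0-k$. It is dense in $\Omega_l(\sigma)$.*

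*Proof.* By Proposition 3.2, it is the union of the sets
$$\{(x,y)\in\Omega(\sigma): y\cdot l=y\cdot v_1=\dots=y\cdot v_{k-k_0}=0\},$$
over all $v_1,\dots,v_{k-k_0}\in L_-$ whose images under $\varphi$ are independent modulo $\langle\varphi(l)\rangle$. As $\bar l\neq0$, the vectors $l,v_1,\dots,v_{k-k_0}$ are independent modulo $2$, hence over $\mathbb R$. As before, each set is empty or a submanifold of codimension $k+1-k_0$ in $\Omega(\sigma)$. Their union is dense in $\Omega_l(\sigma)$ by Theorem 5.1. ∎
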